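\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}
\Large \textbf{A Necessary and Sufficient Condition for Homoclinic and Heteroclinic Motions in Dynamic Equations on Time Scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
A dynamic equation perturbed by the orbits of a map is known to inherit the homoclinic and heteroclinic motions of the map when the time scale is a union of intervals, the linear part is exponentially stable and the Lipschitz constant is small. We replace these requirements with a necessary and sufficient condition, which is valid on every time scale unbounded in both directions and requires neither stability nor a Lipschitz condition. If the graininess is bounded, the motions are inherited from every map, under every coupling, exactly when no limiting equation has two bounded solutions with the same input. For a class of dissipative equations, the condition is needed even to guarantee one homoclinic solution. For periodic equations with piecewise constant perturbations, the criterion is simply the uniqueness of bounded solutions. In a known example, the bound on the coefficient of the nonlinearity is raised from about $0.018$ to the exact value $5/12$.

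\vspace{0.2cm}

\noindent \textbf{Keywords:} Dynamic equations on time scales; Homoclinic and heteroclinic motions; Limiting equations; Bounded solutions

\section{Introduction}

The theory of time scales was founded by Hilger (1988) in order to treat continuous, discrete and mixed dynamics by a single calculus (Bohner \& Peterson, 2001). One way to generate complex behavior in an equation on a time scale is to perturb it by the orbits of a map. Akhmet and Fen (2015) obtained Li-Yorke chaos in this manner, and Fen (2016) obtained homoclinic and heteroclinic motions under a smallness condition on the nonlinearity. The purpose of the present paper is to determine exactly which equations inherit these motions.

In what follows, the time scale $\T$ is an arbitrary closed subset of $\R$ that is unbounded above and below. We write $\sigma(t)=\inf\{s\in\T:s>t\}$ and $y^\sigma=y\circ\sigma$, and we call $\sigma(t)-t$ the graininess. For $s\in\R$, let $\fl{s}=\max\{t\in\T:t\le s\}$. The $\Delta$-measure is the image of the Lebesgue measure under this map, so that $\int_a^b u(t)\,\Delta t=\int_a^b u(\fl{s})\,ds$ for $a,b\in\T$. If $y$ is locally Lipschitz on $\T$ and is extended affinely across the gaps, then $y'(s)=y^\Delta(\fl{s})$ for almost all $s$. A solution of a dynamic equation is a locally Lipschitz function that satisfies it almost everywhere with respect to the $\Delta$-measure. For rd-continuous right-hand sides this is the usual notion.

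Fix a strictly increasing sequence $\{\tau_k\}_{k\in\Z}$ in $\T$ with $\tau_k\to\pm\infty$ as $k\to\pm\infty$. We study the equation
\begin{equation}\label{main}
y^\Delta(t)=h(t,y(t))+g(t,\zeta),\quad t\in\T,
\end{equation}
where $y\in\R^n$, $g(t,\zeta)=G(t,\zeta_k)$ for $\tau_k\le t<\tau_{k+1}$, and $\zeta=\{\zeta_k\}_{k\in\Z}$ is an orbit of the map
\begin{equation}\label{map}
\zeta_{k+1}=F(\zeta_k).
\end{equation}
Here $F$ is a continuous self-map of a metric space $(\Lambda,d_\Lambda)$. The coupling $G:\T\times\Lambda\to\R^n$ is bounded, Borel measurable in $t$, and uniformly continuous in its second argument, uniformly in $t$. The pair $(F,G)$ will be called a \emph{driver}.

The equation of Fen (2016) is the case in which $\T=\bigcup_k[\theta_{2k-1},\theta_{2k}]$, $\tau_k=\theta_{2k-1}$, $\Lambda\subset\R^n$ is bounded, $G(t,\upsilon)=\upsilon$ and $h(t,y)=Ay+f(t,y)$. In that study the intervals have length at least $\bar\kappa>0$, the gaps have length at most $\bar\delta$, and the linear part is regressive and exponentially stable with constants $N$ and $\lambda$. The function $f$ is bounded, and its Lipschitz constant $L_f$ satisfies
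\begin{equation}\label{small}
NL_f\Big(\frac1\lambda+\frac{\bar\delta}{1-e^{-\lambda\bar\kappa}}\Big)<1
\end{equation}
together with a second inequality of the same nature. Homoclinic and heteroclinic motions are understood in the functional sense of Akhmet (2008, 2010). Analogous results are available for impulsive systems (Fen \& Tokmak Fen, 2017) and for equations with piecewise constant arguments (Fen \& Tokmak Fen, 2025). They too are sufficient conditions based on a contraction.

Our criterion is expressed through limiting equations. Conditions of this kind go back to Favard (1927) and Mukhamadiev (1972) for linear equations and to Amerio (1955) for nonlinear ones, and we use limits in the integral sense of Artstein (1977). The compactness argument that leads from uniqueness to fading memory (Boyd \& Chua, 1985) is also known. For time-invariant discrete systems it is found in (Jaeger, 2001; Ortega \& Rossmannek, 2025), and the relation between fading memory and incremental stability is studied in (Bainier et al., 2026). Bounded solutions on general time scales were treated by Georgiev and Kryzhevich (2023).

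The novelty of the present study is the opposite direction. We prove that the inheritance of homoclinic motions, an asymptotic property with no rate and no uniformity, forces uniqueness in all limiting equations. This is not a general fact about systems with inputs, since Ortega and Rossmannek (2025) give a system in which all trajectories merge although entire solutions are not unique. Our proof uses the additive form of the perturbation. It combines a gliding hump construction, familiar from the linear theory that began with Perron (1930), with a slow interpolation through a chain of solutions, which takes the place of linearity. Theorem \ref{thm1} gives the criterion, Theorem \ref{thm2} concerns the existence of a single homoclinic solution, and Theorem \ref{thm3} deals with piecewise constant perturbations.

\section{Preliminaries}\label{prelim}

We denote by $\|\cdot\|$ the Euclidean norm, by $\|\cdot\|_\infty$ the essential supremum norm, and by $B_R$ the closed ball of radius $R$ centered at the origin. An \emph{input} is a bounded Borel function $u:\T\to\R^n$. Relations between inputs are understood up to null sets. Along with \eqref{main}, we take into account the equation
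\begin{equation}\label{inp}
y^\Delta(t)=h(t,y(t))+u(t).
\end{equation}
The following conditions are assumed throughout the paper.
\begin{enumerate}
\item[\textbf{(A1)}] The function $h$ is Borel measurable in $t$. For each $R>0$ it is bounded on $\T\times B_R$ and satisfies $\|h(t,x)-h(t,y)\|\le\Omega_R(\|x-y\|)$ there, where $\Omega_R$ is continuous and nondecreasing with $\Omega_R(0)=0$.
\item[\textbf{(A2)}] For each $R>0$ there is a number $R'$ such that \eqref{inp} has at least one solution $y:\T\to B_{R'}$ whenever $\|u\|_\infty\le R$.
\end{enumerate}

Let $X$ be the space of bounded Lipschitz functions $y:\T\to\R^n$, and let $X_R$ consist of those with $\|y\|_\infty\le R$ and $\|y^\Delta\|_\infty\le R$. The set $X_R$ is convex, and it is compact for locally uniform convergence. We put
$$\N y=y^\Delta-h(\cdot,y).$$
By (A1), the operator $\N$ maps $X_R$ into a bounded set of inputs, and the bounded solutions of \eqref{inp} are the functions $y\in X$ with $\N y=u$.

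The next assertion is a standard use of the Schauder theorem; compare (Georgiev \& Kryzhevich, 2023). It shows that (A2) allows linear parts of saddle type and involves no smallness of the nonlinearity.

\begin{lemma}\label{lemexist}
Let $h(t,y)=A(t)y+f(t,y)$ satisfy (A1), with $A$ and $f$ bounded. If $y^\Delta=A(t)y+u$ has exactly one bounded solution $\Gamma u$ for every input $u$, then (A2) holds.
\end{lemma}

\noindent\textbf{Proof.} By the open mapping theorem, $\Gamma$ is a bounded operator from the space of inputs to $X$. Hence, for $\|u\|_\infty\le R$, the map $y\mapsto\Gamma(f(\cdot,y)+u)$ sends a set $X_{R'}$ into itself, where $R'$ depends only on $R$. If $y_j\to y$ locally uniformly in $X_{R'}$, then every limit point of the images is a bounded solution of the linear equation with input $f(\cdot,y)+u$. The map is therefore continuous, and it has a fixed point. $\square$

\medskip

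By a \emph{cutoff} we mean a function $\chi:\R\to[0,1]$ with Lipschitz constant at most one. Let $v,w\in X_R$ and $y=v+\chi(w-v)$. The product rule gives $y^\Delta=(1-\chi)v^\Delta+\chi w^\Delta+\chi^\Delta(w^\sigma-v^\sigma)$. Thus $y\in X_{3R}$ and
\begin{equation}\label{blend}
\|\N y-(1-\chi)\N v-\chi\N w\|\le|\chi^\Delta|\,\|w^\sigma-v^\sigma\|+\Omega_R(\|w-v\|).
\end{equation}
The last term can be omitted at the points where $\chi$ equals $0$ or $1$.

For the rest of this section, suppose that the graininess is bounded. Given points $t_j\in\T$ with $|t_j|\to\infty$, put $\T_j=\T-t_j$ and $h_j(t,y)=h(t+t_j,y)$. Assume that there are a time scale $\T^*$ and a function $h^*$ satisfying (A1) on it such that
$$\operatorname{dist}(s,\T_j)\to\operatorname{dist}(s,\T^*),\qquad \int_0^s h_j(\fl{r}_j,y)\,dr\to\int_0^s h^*(\fl{r}_*,y)\,dr$$
for all $s\in\R$ and $y\in\R^n$. Here $\fl{\cdot}_j$ and $\fl{\cdot}_*$ refer to $\T_j$ and $\T^*$. Then
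$$y^\Delta(t)=h^*(t,y(t))+u(t),\quad t\in\T^*,$$
is called a \emph{limiting equation}. Our main condition is as follows.
\begin{enumerate}
\item[\textbf{(U)}] Each limiting equation has at most one bounded solution for each input $u$ on $\T^*$.
\end{enumerate}

\begin{lemma}\label{lemlimit}
Suppose that the graininess is bounded.
\begin{enumerate}
\item[(i)] Every sequence $t_j\in\T$ with $|t_j|\to\infty$ has a subsequence that defines a limiting equation. If $u_j$ are uniformly bounded inputs on $\T_j$, one can also arrange that $u_j(\fl{r}_j)$ converges weak-star to $u(\fl{r}_*)$ for an input $u$ on $\T^*$.
\item[(ii)] Let $t_j$ define a limiting equation, and let continuous functions $Y_j$ converge to $Y$ locally uniformly on $\R$. Then, locally uniformly in $s$,
$$\int_0^s h_j\big(\fl{r}_j,Y_j(\fl{r}_j)\big)\,dr\to\int_0^s h^*\big(\fl{r}_*,Y(\fl{r}_*)\big)\,dr.$$
\end{enumerate}
\end{lemma}

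\noindent\textbf{Proof.} The distance functions are uniformly bounded and $1$-Lipschitz. A subsequence converges to the distance function of a closed set $\T^*$ with bounded gaps. By a diagonal procedure, we may assume that $h_j(\fl{r}_j,y)$ converges weak-star for each rational vector $y$, and that $u_j(\fl{r}_j)$ does so as well. The bounds in (A1) persist for almost all $r$, so the limit and the convergence extend to all $y$. On a compact interval inside a gap of $\T^*$, the function $\fl{r}_j$ is constant for large $j$. The limits are therefore constant on each gap, that is, they are functions of $\fl{r}_*$. This proves (i).

We have $\fl{r}_j\to\fl{r}_*$ except possibly at the countably many right endpoints of the gaps of $\T^*$. By (A1) and dominated convergence, $Y_j(\fl{r}_j)$ can be replaced in (ii) with $Y(\fl{r}_*)$. The latter function can in turn be approximated in measure by uniformly bounded step functions, for which the assertion holds by definition. The convergence is locally uniform because the integrands are locally uniformly bounded. $\square$

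\section{Homoclinic and Heteroclinic Motions}

We use the terminology of (Akhmet, 2008, 2010; Fen, 2016). Let $\mathcal H$ be the set of orbits of \eqref{map}. An orbit $\eta$ lies in the stable set $W^s(\zeta)$ if $d_\Lambda(\eta_k,\zeta_k)\to0$ as $k\to\infty$, and in the unstable set $W^u(\zeta)$ if the same is true as $k\to-\infty$. It is homoclinic to $\zeta$ if $\eta\in W^s(\zeta)\cap W^u(\zeta)$, and heteroclinic to $\zeta^1,\zeta^2$ if $\eta\in W^s(\zeta^1)\cap W^u(\zeta^2)$. The set $\mathcal H$ is hyperbolic if neither $W^s(\zeta)$ nor $W^u(\zeta)$ reduces to $\{\zeta\}$ for any $\zeta\in\mathcal H$.

Let $\mathcal D$ be the set of all bounded solutions of \eqref{main} for all $\zeta\in\mathcal H$. The same notions are defined in $\mathcal D$ by means of the limits $t\to\pm\infty$. The symbol $\varphi_\zeta$ stands for any bounded solution that corresponds to $\zeta$. It exists by (A2), but it need not be unique. Distinctness is not made a part of the definitions of homoclinic and heteroclinic motions. It is addressed in Corollary \ref{cor1}, and the orbits used in our proofs of necessity are always distinct.

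The main result of the paper is the following.

\begin{theorem}\label{thm1}
Under the conditions (A1) and (A2), the following assertions are equivalent:
\begin{enumerate}
\item[(a)] For every driver and every $\eta$ homoclinic to $\zeta$, each $\varphi_\eta$ is homoclinic to each $\varphi_\zeta$;
\item[(b)] For all $R,\varepsilon>0$ there exist $\delta,T>0$ such that, if $v,w\in X_R$ and $\|\N v-\N w\|_\infty\le\delta$, then $\|v(t)-w(t)\|\le\varepsilon$ for $|t|\ge T$;
\item[(c)] For all $R,\varepsilon>0$ there exist $\delta,\ell>0$ such that, if $v,w\in X_R$, $t_0\in\T$, $|t_0|\ge\ell$ and $\|\N v-\N w\|\le\delta$ on $[t_0-\ell,t_0+\ell]$, then $\|v(t_0)-w(t_0)\|\le\varepsilon$.
\end{enumerate}
If the graininess is bounded, then each of them is equivalent to (U). When they hold, $\eta\in W^s(\zeta)$ implies $\varphi_\eta\in W^s(\varphi_\zeta)$ and $\eta\in W^u(\zeta)$ implies $\varphi_\eta\in W^u(\varphi_\zeta)$ for every driver. In particular, heteroclinic motions are inherited as well.
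\end{theorem}

Three lemmas are needed for the proof. The first one shows that it suffices to test (a) on a single injective map with a nontrivial homoclinic orbit, such as the two-sided shift on two symbols.

\begin{lemma}\label{lemreal}
Let $\eta$ be homoclinic to $\zeta$, with $\eta_k\neq\zeta_k$ for all $k$. If $u$ and $\tilde u$ are inputs such that $\tilde u(t)-u(t)\to0$ as $|t|\to\infty$, then there is a coupling for which $g(\cdot,\zeta)=u$ and $g(\cdot,\eta)=\tilde u$.
\end{lemma}

\noindent\textbf{Proof.} For $\tau_k\le t<\tau_{k+1}$, set
$$G(t,\upsilon)=u(t)+\min\Big\{1,\frac{d_\Lambda(\upsilon,\zeta_k)}{d_\Lambda(\eta_k,\zeta_k)}\Big\}\big(\tilde u(t)-u(t)\big).$$
Given $\varepsilon>0$, the oscillation of $G(t,\cdot)$ is less than $\varepsilon$ for all but finitely many $k$. For the remaining $k$, the functions $G(t,\cdot)$ have a common Lipschitz constant. Hence $G$ has the required uniform continuity. $\square$

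\medskip

For $v,w\in X$, write $v\sim w$ if $\N v-\N w$ has bounded support. Write $v\approx w$ if, in addition, $v(t)=w(t)$ for all sufficiently negative $t$. These are equivalence relations, and both hold when $v-w$ has bounded support. For either sign, let $(c_\pm)$ be assertion (c) restricted to $\pm t_0\ge\ell$. Let $(b_\pm^\sim)$ be assertion (b) restricted to $\pm t\ge T$ and to pairs with $v\sim w$, and define $(b_\pm^\approx)$ likewise.

\begin{lemma}\label{lemhump}
Fix a sign. Suppose that $v(t)-w(t)\to0$ as $t\to\pm\infty$ for all $v,w\in X$ such that $\N v-\N w$ tends to zero as $|t|\to\infty$. Then $(b_\pm^\sim)$ holds.
\end{lemma}

\noindent\textbf{Proof.} Consider the plus sign, and assume that $(b_+^\sim)$ fails for some $R$ and $\varepsilon$. Then there are pairs $v_j\sim w_j$ in $X_R$ and points $t_j\to\infty$ such that
$$\|\N v_j-\N w_j\|_\infty\le1/j,\qquad\|v_j(t_j)-w_j(t_j)\|>\varepsilon.$$
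Passing to a subsequence, we have $v_j\to v$ and $w_j\to w$ locally uniformly. Taking the limit in the integral form of the equation for $v_j-w_j$ gives $\N v=\N w$. By hypothesis, $v-w$ and each of the functions $v_j-w_j$ tend to zero as $t\to\infty$.

We choose points $a_m<a_m'<b_m<b_m'$ of $\T$ and indices $j(m)\ge m$ inductively. First take $a_m\ge b_{m-1}'+1$ (for $m>1$) and $a_m'\ge a_m+1$ such that $\|v-w\|<1/m$ on $[a_m,a_m']$. Next, take $j=j(m)$ so large that $t_j>a_m'$ and $\|v_j-w_j\|\le1/m$ on $[a_m,a_m']$. Finally, take $b_m>t_j$ and $b_m'\ge b_m+1$ such that $\|v_j-w_j\|\le1/m$ on $[b_m,b_m']$.

Let $V$ be equal to $v_{j(m)}$ on $[a_m,b_m']$, affine on $[b_m',a_{m+1}]$, and constant to the left of $a_1$. Let $\chi_m$ be a cutoff that equals $1$ on $[a_m',b_m]$ and vanishes outside $(a_m,b_m')$. Put
$$W=V+\sum_{m\ge1}\chi_m\big(w_{j(m)}-v_{j(m)}\big).$$
Both $V$ and $W$ belong to $X$, and $\N W=\N V$ outside the intervals $[a_m,b_m')$. The endpoints of the intervals lie in $\T$, so $\chi_m^\Delta(t)\ne0$ implies $\sigma(t)\in[a_m,a_m']\cup[b_m,b_m']$. Therefore \eqref{blend} yields
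$$\|\N W-\N V\|\le 2/m+\Omega_R(1/m)\quad\text{on }[a_m,b_m').$$
Thus $\N W-\N V$ tends to zero as $|t|\to\infty$, whereas $\|W(t_{j(m)})-V(t_{j(m)})\|>\varepsilon$ for all $m$. This is a contradiction. For the minus sign, the intervals are chosen from right to left, and the estimates are the same. $\square$

\medskip

The next lemma is the key step. It shows that continuity with respect to uniformly small changes of the input already forces the equation to forget large changes made far away.

\begin{lemma}\label{leminterp}
Let $\equiv$ be one of the relations $\sim$ and $\approx$. Suppose that for each $D>0$ there is $R_1\ge D$ with the following property: if $v\in X_D$ and $d$ is an input of bounded support with $\|d\|_\infty\le D$, then $\N y=\N v+d$ for some $y\in X_{R_1}$ with $y\equiv v$. Then $(b_\pm^\equiv)$ implies $(c_\pm)$.
\end{lemma}

\noindent\textbf{Proof.} Fix the sign and the numbers $R,\varepsilon$. Choose $D\ge3R$ so that $\|\N v-\N w\|_\infty\le D$ for all $v,w\in X_{3R}$, and take the corresponding $R_1$. The remaining constants are selected in the following order.
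\begin{itemize}
\item Let $\delta_0,T_0$ be given by $(b_\pm^\equiv)$ for the radius $R_1+1$ and the accuracy $\varepsilon$.
\item Take $\rho\in(0,1]$ with $\rho+\Omega_{R_1}(\rho)\le\delta_0/2$.
\item Let $\delta_1,T_1$ be given by $(b_\pm^\equiv)$ for the radius $R_1$ and the accuracy $\rho$. Increasing $T_1$, we may assume that $\pm T_1\in\T$.
\item Take an integer $m\ge D/\delta_1$, and put $\delta=\delta_0/2$ and $\ell=T_0+T_1+m+1$.
\end{itemize}

Let $v,w\in X_R$ and $\pm t_0\ge\ell$, and suppose that $\|\N v-\N w\|\le\delta$ on $[t_0-\ell,t_0+\ell]$. Replace $w$ with $v+\chi(w-v)$, where the cutoff $\chi$ has compact support and equals $1$ on $[t_0-\ell,\sigma(\fl{t_0+\ell})]$. This changes neither $w$ nor $\N w$ on $[t_0-\ell,t_0+\ell]$. Now $w\in X_{3R}$, and both $w-v$ and $d=\N w-\N v$ have bounded support.

Put $y_0=v$ and $y_m=w$. For $0<i<m$, choose $y_i\in X_{R_1}$ with $y_i\equiv v$ and $\N y_i=\N v+(i/m)d$. Consecutive functions of this chain are equivalent, and their inputs differ by at most $\delta_1$. Hence
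\begin{equation}\label{chain}
\|y_{i+1}(t)-y_i(t)\|\le\rho\quad\text{for }\pm t\ge T_1,\ \ 0\le i<m.
\end{equation}

We travel along the chain from $v$ to $w$ and back again. Define
$$r(t)=\max\{0,\,m-|t-t_0|\},\qquad\chi_i(t)=\min\{1,\max\{0,\,r(t)-i\}\},\qquad y=y_0+\sum_{i=0}^{m-1}\chi_i\,(y_{i+1}-y_i).$$
Then $y(t_0)=w(t_0)$, and $y(t)=v(t)$ for $|t-t_0|\ge m$. In particular, $y\equiv v$. At each point, $y$ is a convex combination of two consecutive members of the chain. We have $\sum_i\chi_i=r$. Since every $\chi_i$ is a nondecreasing function of $r$, we also have $\sum_i|\chi_i^\Delta|=|r^\Delta|\le1$. Moreover,
$$y^\Delta=y_0^\Delta+\sum_i\chi_i\,(y_{i+1}^\Delta-y_i^\Delta)+\sum_i\chi_i^\Delta\,(y_{i+1}^\sigma-y_i^\sigma).$$
If $\chi_i^\Delta(t)\neq0$, then $t\le t_0+m$ and $\sigma(t)\ge t_0-m$. By the choice of $\ell$ and because $\pm T_1\in\T$, this gives $\pm\sigma(t)\ge T_1$. According to \eqref{chain}, the last sum has norm at most $\rho$, so that $y\in X_{R_1+1}$.

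The vector $h(t,y_0)+\sum_i\chi_i\,(h(t,y_{i+1})-h(t,y_i))$ equals $h(t,y)$ where $r=0$. Elsewhere it differs from $h(t,y)$ by at most $\Omega_{R_1}(\rho)$, again by \eqref{chain}. Consequently,
$$\Big\|\N y-\N v-\frac rm\,d\Big\|_\infty\le\rho+\Omega_{R_1}(\rho)\le\frac{\delta_0}2.$$
Since $\|d\|\le\delta_0/2$ wherever $r\neq0$, we obtain $\|\N y-\N v\|_\infty\le\delta_0$. The choice of $\delta_0$ and $T_0$ now gives
$$\|w(t_0)-v(t_0)\|=\|y(t_0)-v(t_0)\|\le\varepsilon.\qquad\square$$

\noindent\textbf{Proof of Theorem \ref{thm1}.} Suppose that (c) holds. If $\eta\in W^s(\zeta)$, then $g(t,\eta)-g(t,\zeta)\to0$ as $t\to\infty$ by the uniform continuity of $G$. Any two solutions $\varphi_\eta$ and $\varphi_\zeta$ lie in a common set $X_R$, so (c) gives $\varphi_\eta\in W^s(\varphi_\zeta)$. Unstable sets are treated in the same way. Thus (c) implies (a) and the final assertions of the theorem. It obviously implies (b).

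Either of (a) and (b) implies $(b_+^\sim)$ and $(b_-^\sim)$. For (b) this is trivial, and for (a) it follows from Lemmas \ref{lemreal} and \ref{lemhump}. The hypothesis of Lemma \ref{leminterp} holds for the relation $\sim$ by (A1) and (A2). We obtain $(c_+)$ and $(c_-)$, and hence (c).

Now let the graininess be bounded. If (c) fails, then there are $R,\varepsilon>0$, pairs $v_j,w_j\in X_R$ and points $|t_j|\ge j$ such that $\|\N v_j-\N w_j\|\le1/j$ on $[t_j-j,t_j+j]$ and $\|v_j(t_j)-w_j(t_j)\|>\varepsilon$. Translate these functions to $\T_j$ and extend them affinely to $\R$. Along a subsequence they converge locally uniformly to functions $V$ and $W$. By Lemma \ref{lemlimit}(i), we may assume that $t_j$ defines a limiting equation and that the translates of $\N v_j$ have a weak-star limit. The translates of $\N w_j$ have the same limit. By Lemma \ref{lemlimit}(ii), the functions $V$ and $W$ are bounded solutions of the limiting equation with a common input. Since $V(0)\neq W(0)$, condition (U) fails.

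Conversely, let a sequence $t_j$ define a limiting equation that has two bounded solutions $V,W$ with the same input $u$, and let $V(s_0)\neq W(s_0)$, $s_0\in\T^*$. Extend them affinely and put
$$V_j(s)=V(0)+\int_0^s\Big[h_j\big(\fl{r}_j,V(\fl{r}_j)\big)+u(\fl{r}_*)\Big]\,dr.$$
Define $W_j$ in the same way from $W$. These functions have a common Lipschitz constant, and $V_j\to V$, $W_j\to W$ locally uniformly by Lemma \ref{lemlimit}(ii). On $\T_j$ we have
$$V_j^\Delta(t)=h_j(t,V(t))+u_j(t),\qquad W_j^\Delta(t)=h_j(t,W(t))+u_j(t),$$
where $u_j$ is the $\Delta$-derivative of $t\mapsto\int_0^tu(\fl{r}_*)\,dr$. By (A1), the difference of $V_j^\Delta-h_j(\cdot,V_j)$ and $W_j^\Delta-h_j(\cdot,W_j)$ tends to zero uniformly on bounded sets.

Compose $V_j$ and $W_j$ with the radial retraction onto a ball that contains the closures of the ranges of $V$ and $W$ in its interior. On any fixed bounded interval this has no effect for large $j$. Translating back to $\T$, we obtain pairs in a fixed set $X_R$. They violate (c) at the points $t_j+s_j$, where $s_j\in\T_j$ and $s_j\to s_0$. $\square$

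\medskip

For the coupling used by Fen (2016), the implications between orbits and solutions can be reversed.

\begin{corollary}\label{cor1}
Suppose that the equivalent assertions of Theorem \ref{thm1} hold. Let $\Lambda\subset\R^n$ be bounded, $G(t,\upsilon)=\upsilon$ and $\tau_{k+1}-\tau_k\ge\bar\kappa>0$. Then distinct orbits have distinct solutions, and:
\begin{enumerate}
\item[(i)] $\varphi_\eta$ is homoclinic to $\varphi_\zeta$ if and only if $\eta$ is homoclinic to $\zeta$;
\item[(ii)] $\varphi_\eta$ is heteroclinic to $\varphi_{\zeta^1},\varphi_{\zeta^2}$ if and only if $\eta$ is heteroclinic to $\zeta^1,\zeta^2$;
\item[(iii)] $\mathcal D$ is hyperbolic whenever $\mathcal H$ is.
\end{enumerate}
\end{corollary}

\noindent\textbf{Proof.} Let $\varphi_\eta,\varphi_\zeta\in X_R$, and let $z_k$ be the maximum of $\|\varphi_\eta-\varphi_\zeta\|$ on $[\tau_k,\tau_{k+1}]$. Integrating the difference of the two equations over this interval gives $\|\eta_k-\zeta_k\|\le2z_k/\bar\kappa+\Omega_R(z_k)$. Together with Theorem \ref{thm1}, this proves all the assertions. $\square$

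\medskip

The theorem of Fen (2016) is a special case of this corollary. In that setting Lemma \ref{lemexist} applies, and the variation of constants formula shows that
$$\gamma:=\sup_{\|u\|_\infty\le1}\|\Gamma u\|_\infty\le N\Big(\frac1\lambda+\frac{\bar\delta}{1-e^{-\lambda\bar\kappa}}\Big).$$
Inequality \eqref{small} then gives $\|v-w\|_\infty\le\gamma(1-\gamma L_f)^{-1}\|\N v-\N w\|_\infty$ for all $v,w\in X$, which implies (b).

Assertion (a) concerns all bounded solutions. One may ask whether less is needed for the following weaker property:
\begin{enumerate}
\item[$(a')$] For every driver and every $\eta$ homoclinic to $\zeta$, at least one $\varphi_\eta$ is homoclinic to at least one $\varphi_\zeta$.
\end{enumerate}
The answer is negative under two further conditions.
\begin{enumerate}
\item[\textbf{(A3)}] For each $R>0$ there is a number $R'$ with the following properties for $\|u\|_\infty\le R$. Every initial value problem for \eqref{inp} with $y(t_0)\in B_R$ has a unique solution for $t\ge t_0$, and this solution remains in $B_{R'}$. Every solution bounded on $\T$ also remains in $B_{R'}$.
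\item[\textbf{(A4)}] There is an input $u_*$ for which \eqref{inp} has exactly one bounded solution $\varphi_*$.
\end{enumerate}
In the setting of Fen (2016), condition (A3) is valid for any value of $L_f$. If $\|f\|\le M_f$, then (A4) holds as soon as the Lipschitz constant of $f$ is less than $1/\gamma$ on some ball of radius $\gamma M_f$. Indeed, let $y_*$ be the center of the ball and take $u_*=-Ay_*$. Every bounded solution satisfies $y-y_*=\Gamma f(\cdot,y)$, so it lies in the ball, where the contraction estimate applies. This covers saturating nonlinearities of any strength.

\begin{theorem}\label{thm2}
Under the conditions (A1)--(A4), assertion $(a')$ is equivalent to the assertions of Theorem \ref{thm1}. In particular, if the graininess is bounded and (U) fails, then there are a driver and an orbit $\eta$ homoclinic to $\zeta$ such that no $\varphi_\eta$ is homoclinic to any $\varphi_\zeta$.
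\end{theorem}

\noindent\textbf{Proof.} It is enough to deduce (c) from $(a')$. We begin with two observations.

First, an input that coincides with $u_*$ to the left of some $a\in\T$ has exactly one bounded solution. Indeed, restrict such a solution to $(-\infty,a]$ and continue it with the input $u_*$. By (A3) and (A4) the result is $\varphi_*$, and forward uniqueness determines the original solution.

Second, suppose that an input has exactly one bounded solution $v$, and let $t\in\T$ and $\rho,R'>0$ be given. Then there is a point $b<t$ of $\T$ such that every solution on $[b,t]$ with values in $B_{R'}$ satisfies $\|y(t)-v(t)\|\le\rho$. Otherwise, compactness would give a bounded solution on $(-\infty,t]$ that differs from $v$ at $t$, and (A3) would extend it to $\T$.

Now let $v,w\in X$, and suppose that $\N v-\N w$ tends to zero as $|t|\to\infty$. Take a cutoff $\chi$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. By the first observation, $\varphi_*+\chi(v-\varphi_*)$ and $\varphi_*+\chi(w-\varphi_*)$ are the only bounded solutions for their respective inputs. The difference of these inputs tends to zero as $|t|\to\infty$. Hence $(a')$ and Lemma \ref{lemreal} give $v(t)-w(t)\to0$ as $t\to\infty$. Lemmas \ref{lemhump} and \ref{leminterp} yield $(c_+)$.

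To obtain $(c_-)$ we use the relation $\approx$. It satisfies the hypothesis of Lemma \ref{leminterp} by (A3), since one can start from $v$ at a point to the left of the support of $d$. It remains to verify $(b_-^\approx)$. If this fails for some $R$ and $\varepsilon$, then there are pairs $v_j\approx w_j$ in $X_R$ and points $t_j\le-j$ such that
$$\|\N v_j-\N w_j\|_\infty\le1/j,\qquad\|v_j(t_j)-w_j(t_j)\|>\varepsilon.$$
Join both functions to $\varphi_*$ by a cutoff placed in the half-line on which they coincide. This preserves the two inequalities and keeps all the functions in a fixed set $X_{R_0}$. We may therefore assume that $v_j$ and $w_j$ are the only bounded solutions for their inputs. These inputs have a common bound. Let $R'$ correspond to it in (A3).

Apply the second observation to $v_j$ and to $w_j$, with $t=t_j$ and $\rho=\varepsilon/3$, and let $b_j$ be the smaller of the two resulting points. Passing to a subsequence, we may assume that $t_{j+1}<b_j$. Define $u=\N v_j$ and $\tilde u=\N w_j$ on $[b_j,t_j)$, and $u=\tilde u=0$ elsewhere. Then $\tilde u-u$ tends to zero as $|t|\to\infty$. However, any bounded solutions $y$ and $\tilde y$ for these inputs satisfy $\|y(t_j)-\tilde y(t_j)\|>\varepsilon/3$ for all $j$. By Lemma \ref{lemreal}, this contradicts $(a')$. $\square$

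\medskip

The couplings of Lemma \ref{lemreal} depend on time. For periodic equations, we can characterize inheritance within the class of piecewise constant perturbations. Call a driver \emph{linear} if $\Lambda$ is a bounded subset of a Euclidean space and $G(t,\upsilon)=B\upsilon$ for a constant matrix $B$. A bounded sequence $\{c_k\}$ in $\R^n$ will be identified with the input that equals $c_k$ on $[\tau_k,\tau_{k+1})$.

\begin{theorem}\label{thm3}
Let $\T+\omega=\T$ and $\tau_{k+p}=\tau_k+\omega$ for some $\omega>0$ and some natural number $p$. Let $h(t,y)=Ay+f(t,y)$, where $f$ is bounded, Borel measurable and $\omega$-periodic in $t$, and Lipschitz in $y$ with an arbitrary constant. Suppose that all solutions of $y^\Delta=Ay$ tend to zero as $t\to\infty$. Then (a) holds for all linear drivers if and only if every bounded sequence has exactly one bounded solution. If at least one bounded sequence has exactly one bounded solution, then the same equivalence is true for $(a')$.
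\end{theorem}

\noindent\textbf{Proof.} Bounded solutions exist by Lemma \ref{lemexist}. Suppose that they are unique. Let $\eta$ be homoclinic to $\zeta$, and assume that $\|\varphi_\eta(t_j)-\varphi_\zeta(t_j)\|\ge\varepsilon$ for some $|t_j|\to\infty$. Translate by multiples of $\omega$ so that $t_j$ falls in a fixed period. Along a subsequence, the translates of $B\eta_k$ and $B\zeta_k$ converge termwise to the same bounded sequence. The translated solutions converge to two distinct bounded solutions for it, which is impossible. Hence (a) and $(a')$ hold.

For the converse, sample the solutions at the points $\tau_0+j\omega$. This gives a difference equation
$$y_{j+1}=P(y_j,\mathbf c_j),\qquad\mathbf c_j=(c_{jp},\dots,c_{jp+p-1}),$$
where $P$ is Lipschitz with some constant $L>0$. The monodromy matrix $E$ of the linear part has spectral radius less than one. Hence forward orbits under bounded sequences are bounded, and under the zero sequence they all enter a fixed ball. The matrix $A$ is invertible, since the linear equation has no nonzero constant solution. For $\mathbf c=(c,\dots,c)$ we have
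$$P(x,\mathbf c)=Ex+(E-I)A^{-1}c+Q(x,c),$$
with $Q$ continuous and bounded. By the Brouwer theorem, the equation $c=A(E-I)^{-1}(x'-Ex-Q(x,c))$ is solvable. Thus any point $x$ can be steered to any point $x'$ in one step, by a control that is bounded in terms of $\|x\|$ and $\|x'\|$.

Suppose that uniqueness fails for some bounded sequence. Fix a bounded sequence $\mathbf c^*$ and a bounded solution $x^*$ for it. If some sequence has exactly one bounded solution, choose $\mathbf c^*$ to be such a sequence. We will construct two bounded sequences that coincide with $\mathbf c^*$ for $j<0$ and whose difference tends to zero, but for which the continuations of $\{x_j^*\}_{j\le0}$ are not asymptotic as $j\to\infty$.

\emph{Case 1. The forward orbits of some two points under a common bounded sequence are not asymptotic.} Steer $x_0^*$ to each of these points in one step, and then apply that sequence.

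\emph{Case 2. Any two forward orbits under a common bounded sequence are asymptotic.} Take bounded solutions $y,y'$ for a common bounded sequence $\mathbf c$. After a shift, we may assume that $\|y_0-y_0'\|=4\varepsilon>0$. We have $\liminf_{j\to-\infty}\|y_j-y_j'\|=0$, since otherwise a limit of translates would put us in Case 1. Thus $y_{j_i}$ and $y'_{j_i}$ tend to a common point $x$ for some $j_i\to-\infty$. The solution for $\mathbf c$ that starts from $x$ at time $j_i$ is, at time $0$, at distance at least $2\varepsilon$ from $y_0$ or from $y_0'$. Passing to a subsequence and interchanging $y$ and $y'$ if necessary, we may assume that this is always true for $y_0$.

Choose bounded controls $\mathbf b_i$ that steer $0$ to $y_{j_i}$. We may assume that $\mathbf b_i\to\mathbf b$, and then $\mathbf b$ steers $0$ to $x$. The finite words
$$\alpha_i=(\mathbf b_i,\mathbf c_{j_i},\dots,\mathbf c_{-1}),\qquad\beta_i=(\mathbf b,\mathbf c_{j_i},\dots,\mathbf c_{-1})$$
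carry $0$ to points at distance at least $2\varepsilon$. By continuity, there is $\rho_i>0$ such that the image of $0$ under $\alpha_i$ is at distance at least $\varepsilon$ from the image of the ball $B_{\rho_i}$ under $\beta_i$.

Start both orbits at $x_0^*$, and perform the following steps for $i=1,2,\dots$. Apply the zero input to both until they are within $\rho_i/L$ of each other and the first lies in the fixed ball mentioned above. Next, apply to both the control that steers the first to $0$. The second then lies in $B_{\rho_i}$. Finally, apply $\alpha_i$ to the first and $\beta_i$ to the second. The two input sequences are bounded, and their difference tends to zero because $\mathbf b_i\to\mathbf b$. The orbits are at distance at least $\varepsilon$ at the end of every stage.

In either case, denote the two sequences by $\{c_k\}$ and $\{\tilde c_k\}$, and put
$$\zeta_k=\big(c_k,\arctan 2k\big),\qquad\eta_k=\big(\tilde c_k,\arctan(2k+1)\big).$$
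These points are distinct and form a bounded discrete set $\Lambda\subset\R^{n+1}$. The map that sends each of them to its successor is continuous on $\Lambda$, and $\eta$ is homoclinic to $\zeta$. Taking for $B$ the projection onto the first $n$ coordinates, we obtain a linear driver for which (a) fails. If $x^*$ is the only bounded solution for $\mathbf c^*$, then the two solutions constructed are the only bounded ones for their inputs, as in the proof of Theorem \ref{thm2}. In that case $(a')$ fails too. $\square$

\medskip

Without periodicity, linear drivers may not detect the failure of (U). To see this, let $\T=\bigcup_k[\theta_{2k-1},\theta_{2k}]$ have intervals of length $\ln2$ and gaps of length $1$, and take $\tau_k=\theta_{2k-1}$, $n=1$ and $A=-1$. Let $f$ vanish except at the points $\theta_{2k}$, where $f(\theta_{2k},y)=-2a_k\operatorname{sat}y$. Here $\operatorname{sat}y=\max\{-1,\min\{1,y\}\}$, $a_k=1/2$ for $k\le1$, and $a_k=1-1/k$ for $k\ge2$. The values $y_k=y(\tau_k)$ satisfy
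$$y_{k+1}=c_k-2a_k\operatorname{sat}\frac{y_k+c_k}2.$$
If two inputs differ by $d_k$, then the difference of the solutions obeys $|z_{k+1}|\le\lambda_k|z_k|+(1-\lambda_k)|d_k|$ with $0\le\lambda_k\le a_k$. Hence $(|z_{k+1}|-\varepsilon)_+\le a_k(|z_k|-\varepsilon)_+$ whenever $|d_k|\le\varepsilon$. The product of the $a_k$ vanishes on both half-axes, so (a) holds for all linear drivers. Nevertheless, the limiting equation with $a_k\equiv1$ and zero input has the bounded solutions $y_k=(-1)^ky_0$, $|y_0|\le2$. This is the reason for allowing general couplings in Theorem \ref{thm1}.

\section{An Example}

On the time scale $\T=\bigcup_{k\in\Z}[8k-2,8k+3]$, with $\tau_k=8k-2$, consider the system
\begin{equation}\label{ex}
\begin{aligned}
y_1^\Delta&=-\tfrac{11}{60}\,y_1+\tfrac1{30}\,y_2+0.05\sin(\pi t/4)+g_1(t,\zeta),\\
y_2^\Delta&=-\tfrac1{20}\,y_1-\tfrac1{15}\,y_2+b\arctan y_1+g_2(t,\zeta),
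\end{aligned}
\end{equation}
where $b\ge0$. Fen (2016) studied it for $b=0.003$, with $g_2=0$ and $g_1$ given by the orbits of the logistic map $F(\upsilon)=3.9\upsilon(1-\upsilon)$. With the constants $N=2.62$, $\lambda=1/12$, $\bar\kappa=5$ and $\bar\delta=3$ used there, inequality \eqref{small} requires $b<0.0184$. We will show that
$$\text{(U) holds for \eqref{ex} if and only if } b\le5/12.$$

The matrix $A$ of the linear part has the eigenvalues $-1/6$ and $-1/12$, so the monodromy matrix $(I+3A)e^{5A}$ has spectral radius less than one. Conditions (A1)--(A3) are valid for every $b$. Condition (A4) is valid as well, since the derivative of $\arctan$ tends to zero at infinity. By periodicity, the limiting equations are translates of the equation itself.

Let $b\le5/12$, and let $z=(z_1,z_2)$ be the difference of two bounded solutions with the same input. Then
$$z_1^\Delta=-\tfrac{11}{60}\,z_1+\tfrac1{30}\,z_2,\qquad z_2^\Delta=c(t)\,z_1-\tfrac1{15}\,z_2,$$
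where $c=bq-1/20$ and $q\in[0,1]$ is a difference quotient of $\arctan$. Thus $|c|\le11/30$. For $z_1\neq0$ we have $q\le2\arctan(|z_1|/2)/|z_1|<1$, so $11/30-|c|$ is bounded away from zero whenever $|z_1|$ is. The function $V=2|z_1|+|z_2|$ satisfies
\begin{equation}\label{lyap}
V^\Delta\le-\big(\tfrac{11}{30}-|c|\big)|z_1|.
\end{equation}
On the intervals this follows by differentiation. At the right-scattered points it follows from
$$V^\sigma\le2\big(0.45|z_1|+0.1|z_2|\big)+3|c||z_1|+0.8|z_2|=V-3\big(\tfrac{11}{30}-|c|\big)|z_1|.$$
Since $V$ is bounded, the right-hand side of \eqref{lyap} is integrable on $\T$. The function $z_1$ is Lipschitz, and every point of $\T$ lies in an interval of length $5$ contained in $\T$. Therefore $z_1(t)\to0$ as $t\to-\infty$. The function $z_2$ is the bounded solution of an exponentially stable linear equation with input $cz_1$, so it has the same property. Hence the nonnegative, nonincreasing function $V$ tends to zero as $t\to-\infty$, and $V\equiv0$. This verifies (U).

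For $b>5/12$, take the input that cancels the sine term. The constant solutions are then given by $y_2=11y_1/2$ and $b\arctan y_1=5y_1/12$. There are three of them, so (U) fails.

Consequently, for every $b\in[0,5/12]$ system \eqref{ex} inherits the homoclinic and heteroclinic motions of every driver. This applies, in particular, to the orbit of the logistic map that is homoclinic to $2.9/3.9$ and to the orbit that is heteroclinic to $2.9/3.9$ and $0$ (Avrutin et al., 2015). The critical value $b=5/12$ is included, although the linearization at $y_1=0$ then has a nonzero constant solution. For every $b>5/12$, Theorem \ref{thm2} provides a driver with a homoclinic orbit that produces no homoclinic solution at all. If the sine term is removed, Theorem \ref{thm3} shows that this driver can be taken linear.

Finally, append to \eqref{ex} the equation
$$y_3^\Delta=y_3+\phi(y_1,y_2)+g_3(t,\zeta),$$
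where $\phi$ is any bounded continuous function. The linear part is now of saddle type, and the nonlinearity need not be Lipschitz. Lemma \ref{lemexist} still applies, and $y_1,y_2$ and the input determine the bounded solution $y_3$ uniquely. By Theorem \ref{thm1}, assertion (a) holds for the extended system exactly when $b\le5/12$.

\section{Conclusion}

We have characterized the dynamic equations on time scales that inherit the homoclinic and heteroclinic motions of discrete maps. For bounded graininess, the criterion is the uniqueness of bounded solutions of the limiting equations. For arbitrary graininess, it is the continuous dependence of bounded solutions on the input, uniformly near infinity. The smallness conditions used previously are one way to verify the criterion, and the example shows that they can be far from exact. Our necessity results refer to the whole class of drivers. They do not exclude homoclinic solutions for one prescribed driver when the criterion fails.

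\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Akhmet, M. U. (2008). Hyperbolic sets of impact systems. \emph{Dyn. Contin. Discrete Impuls. Syst. Ser. A}, 15 (Suppl. S1), 1--2.

Akhmet, M. U. (2010). Homoclinical structure of the chaotic attractor. \emph{Commun. Nonlinear Sci. Numer. Simul.}, 15, 819--822.

Akhmet, M., \& Fen, M. O. (2015). Li-Yorke chaos in hybrid systems on a time scale. \emph{Int. J. Bifurcation Chaos}, 25, 1540024.

Amerio, L. (1955). Soluzioni quasi-periodiche, o limitate, di sistemi differenziali non lineari quasi-periodici, o limitati. \emph{Ann. Mat. Pura Appl.}, 39, 97--119.

Artstein, Z. (1977). Topological dynamics of an ordinary differential equation. \emph{J. Differential Equations}, 23, 216--223.

Avrutin, V., Schenke, B., \& Gardini, L. (2015). Calculation of homoclinic and heteroclinic orbits in 1D maps. \emph{Commun. Nonlinear Sci. Numer. Simul.}, 22, 1201--1214.

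Bainier, G., Chaillet, A., Sepulchre, R., \& Franci, A. (2026). State-space fading memory. arXiv:2603.23814.

Bohner, M., \& Peterson, A. (2001). \emph{Dynamic Equations on Time Scales: An Introduction with Applications}. Boston: Birkh\"auser.

Boyd, S., \& Chua, L. O. (1985). Fading memory and the problem of approximating nonlinear operators with Volterra series. \emph{IEEE Trans. Circuits Syst.}, 32, 1150--1161.

Favard, J. (1927). Sur les \'equations diff\'erentielles lin\'eaires \`a coefficients presque-p\'eriodiques. \emph{Acta Math.}, 51, 31--81.

Fen, M. O. (2016). Homoclinical structure of dynamic equations on time scales. arXiv:1601.04917.

Fen, M. O., \& Tokmak Fen, F. (2017). Homoclinic and heteroclinic motions in hybrid systems with impacts. \emph{Math. Slovaca}, 67, 1179--1188.

Fen, M. O., \& Tokmak Fen, F. (2025). Homoclinic and heteroclinic trajectories of differential equations with piecewise constant arguments of generalized type. arXiv:2503.08885.

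Georgiev, S., \& Kryzhevich, S. (2023). Bounded and exponentially decaying solutions of almost linear dynamic systems on time scales. arXiv:2304.05788.

Hilger, S. (1988). \emph{Ein Ma{\ss}kettenkalk\"ul mit Anwendung auf Zentrumsmannigfaltigkeiten}. Ph.D. thesis, Universit\"at W\"urzburg.

Jaeger, H. (2001). \emph{The ``echo state'' approach to analysing and training recurrent neural networks}. GMD Report 148.

Mukhamadiev, \'E. (1972). On the invertibility of functional operators in a space of functions bounded on the axis. \emph{Mat. Zametki}, 11, 269--274.

Ortega, J.-P., \& Rossmannek, F. (2025). Echoes of the past: A unified perspective on fading memory and echo states. arXiv:2508.19145.

Perron, O. (1930). Die Stabilit\"atsfrage bei Differentialgleichungen. \emph{Math. Z.}, 32, 703--728.

\endgroup

\end{document}
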